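\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm-int}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oE}{\overline{E}}
\newcommand{\Gp}{\mathcal{G}^{+}}
\newcommand{\htor}{\mathrm{h}^{\mathrm{tor}}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{A short proof of the local height formula for singular toric metrics}
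\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Peralta Alvarez's theorem that the local toric height of a nef toric compactified arithmetic divisor on a $d$-dimensional torus is $(d+1)!$ times the integral of its roof function. The proof uses one explicit cut-off, Fatou's lemma, and a first variation. It does not assume the formula of Burgos, Philippon, and Sombra for continuous metrics, which is recovered along the way. It also shows that the height is upper semicontinuous in the boundary topology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Heights are the arithmetic counterpart of degrees. They are sums of local contributions, each defined by an induction on the dimension, and they can rarely be computed in closed form. Toric varieties are an exception: their degrees are volumes, and their local heights are integrals of concave functions. This article gives a short proof of the second statement for the singular metrics treated by Peralta Alvarez in~\cite{Per26}.

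\subsection{Continuous toric metrics}
Let $K$ be a local field and $X_{\Sigma}/K$ a projective toric variety of dimension $d$. A nef toric divisor $D$ on $X_{\Sigma}$ has a polytope $\Delta_D$. Burgos, Philippon, and Sombra showed that the semipositive continuous toric metrics on $D$ correspond to the continuous concave functions on $\Delta_D$, called \textit{roof functions}. Theorem~5.1.6~of~\cite{BPS} states that the local toric height is $(d+1)!$ times the integral of the roof function. In the archimedean case, this is a form of the expression of the Monge-Amp\`ere energy by the Legendre transform; see~\cite{BB13} and~\cite{CGSZ}.

\subsection{The singular case}
Burgos, Kramer, and K\"uhn~\cite{BKK16} exhibited a singular toric metric for which the polytope has to be replaced by a more general compact convex set. Peralta Alvarez~\cite{Per26} studied such metrics through a toric version of the theory of Yuan and Zhang~\cite{YZ}, in which a singular metric is a limit of continuous metrics on varying compactifications of the torus $U$. Related descriptions of toric divisors are due to Botero~\cite{Bot19} and Song~\cite{Son24}. The main theorem of~\cite{Per26} extends the integral formula to this setting, and the sequel~\cite{Per26b} treats number fields.

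The proof in~\cite{Per26} starts from Theorem~5.1.6~of~\cite{BPS}. It describes the whole group of toric compactified arithmetic divisors, using an exact sequence of Yuan and Zhang, averaging over the compact torus, and tropical toric varieties. It then applies a series of density and monotone approximation theorems, together with the continuity of the volume in the Hausdorff distance. More recently, Otte~\cite{Ott26} has studied local heights of the same divisors, passing from canonical metrics to general ones by means of the local energy. We have seen only excerpts of that article, so we note just one difference: no theory of energy for singular metrics is needed below.

\subsection{Main results}
We prove the two theorems announced in the introduction of~\cite{Per26}. The definitions are recalled in Section~\ref{review}. The first theorem describes the nef cone.

\begin{thm-int}\label{T1}
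The assignment $\oD \mapsto \vartheta_{\oD}$ is a bijection from the nef toric compactified arithmetic divisors of $U/K$ onto the closed concave functions on $M_{\R}$ with bounded effective domain. The closure of $\dom(\vartheta_{\oD})$ is $\Delta_D$. The roof function determines the singularities: for $c \in \R$, we have $g_D \leq g_E + c$ if and only if $\vartheta_{\oD} \leq \vartheta_{\oE} + c$.
\end{thm-int}

The second one is the main theorem.

\begin{thm-int}\label{T2}
Let $\oD$ be a nef toric compactified arithmetic divisor of $U/K$. Its local toric height is well-defined and satisfies
\begin{equation}\label{main}
\htor(U;\oD) = (d+1)! \int_{\Delta_D} \vartheta_{\oD} \dd y .
\end{equation}
It is finite if $\vartheta_{\oD} \in L^1(\Delta_D)$, and it is $-\infty$ otherwise. Every sequence $\{\oD_n\}$ of nef toric compactified arithmetic divisors converging to $\oD$ satisfies $\limsup_n \htor(U;\oD_n) \leq \htor(U;\oD)$. The identity
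\begin{equation}\label{limit}
\htor(U;\oD) = (d+1)! \lim_{n \to \infty} \int_{\Delta_{D_n}} \vartheta_{\oD_n} \dd y
\end{equation}
holds:
\begin{enumerate}[label=(\alph*)]
\item for every such sequence with $g_{D_n} - g_{D_n,\can}$ bounded uniformly in $n$;
\item for every such sequence with $D_n = D$ and $g_{D_n} \geq g_D$ for all $n$;
\item for some decreasing sequence of nef toric model arithmetic divisors converging to $\oD$.
\end{enumerate}
\end{thm-int}

Identity~\eqref{limit} needs some condition on the sequence, as was observed in~\cite{Per26} (see Example~\ref{counter}). Theorems~4.3.9~and~4.3.11 and Remark~4.3.12~of~\cite{Per26} give~\eqref{main}, as well as cases (a) and (b) for decreasing sequences. The remaining assertions come out of our proof at no extra cost.

The argument is as follows. For a suitable boundary divisor, the boundary norm is a weighted supremum norm on functions $\gamma \colon N_{\R} \to \R$. When concave functions converge in this norm, their roof functions, extended by zero, converge almost everywhere. Thus Fatou's lemma and dominated convergence control every limit in the theorem. All the approximating sequences that we need are given by the single formula $\min\{\gamma, \Psi_P + c\}$, where $\Psi_P$ is the support function of a convex set $P$. Finally, for a continuous metric, the two sides of~\eqref{main} have the same variation along the segment joining it to the canonical metric.

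From~\cite{Per26}, we take only definitions. Besides textbook convexity and toric geometry, we use the formal properties of local heights on projective varieties and the description of continuous toric metrics and their measures. These are stated in Subsection~\ref{projective}. They already underlie Theorem~5.1.6~of~\cite{BPS}, which we do not use.

Several ideas are borrowed. The variation in Proposition~\ref{model} adapts the argument of Berman and Berndtsson for formula~(2.11)~of~\cite{BB13}. They also deduce semicontinuity from Fatou's lemma when the convex set is fixed. The cut-off is the usual one in pluripotential theory~\cite{GZ07}, and it appears with a fixed constant $c$ in Lemma~A.4.7~of~\cite{Per26}. The convergence of roof functions is an elementary instance of the continuity of the Legendre-Fenchel transform, which goes back to Wijsman~\cite{Wij66}. Our contribution is to let the convex set vary in the semicontinuity argument and to let $P$ and $c$ vary together in the cut-off. This makes the structure theory and the density theorems unnecessary.

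\subsection{Notation and conventions}
The field $K$ is $\R$, $\mathbb{C}$, or a complete discretely valued field, and $U = \mathbb{G}_m^d/K$ has coordinates $z_1,\ldots,z_d$. These identify the lattices $M$ of characters and $N$ of cocharacters with $\mathbb{Z}^d$. We write $\Vol$ or $\mathrm{d}y$ for the Lebesgue measure on $M_{\R} = \R^d$. We put $|x| \coloneqq \sum_i |x_i|$ for $x \in N_{\R}$, and we let $Q \coloneqq [-1,1]^d \subset M_{\R}$ be the dual unit ball. The continuous functions $f \colon N_{\R} \to \R$ with
\begin{displaymath}
\|f\| \coloneqq \sup_{x \in N_{\R}} \frac{|f(x)|}{1+|x|} < \infty
\end{displaymath}
form a Banach space $\mathcal{B}$. Its concave elements form a closed cone $\Gp$.

Concave functions may take the value $-\infty$, but not identically, and \textit{closed} means upper semicontinuous. The \textit{effective domain} of $\vartheta$ is $\dom(\vartheta) \coloneqq \{\vartheta > -\infty\}$. A non-empty compact convex set $P \subset M_{\R}$ has \textit{support function} $\Psi_P(x) \coloneqq \min_{y \in P} \langle y,x \rangle$. For $\gamma \in \Gp$, we write
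\begin{displaymath}
\vartheta_{\gamma}(y) \coloneqq \inf_{x \in N_{\R}} \big( \langle y,x \rangle - \gamma(x) \big), \quad
\Delta_{\gamma} \coloneqq \overline{\dom(\vartheta_{\gamma})}, \quad
\Psi_{\gamma} \coloneqq \Psi_{\Delta_{\gamma}}, \quad
I(\gamma) \coloneqq \int_{\Delta_{\gamma}} \vartheta_{\gamma} \dd y .
\end{displaymath}
By Lemma~\ref{basic}, the set $\Delta_{\gamma}$ is compact and $\vartheta_{\gamma}$ is bounded above, so $I(\gamma) \in [-\infty,\infty)$.

A Green's function $g$ for a divisor $D$ is \textit{of continuous type} if $g + \log|f|$ is continuous for each local equation $f$ of $D$. This is the normalization of~\cite{BPS} and of the toric formulas in Section~4~of~\cite{Per26}.

\section{Review of toric arithmetic divisors}\label{review}
This section states the results that we quote on projective toric varieties. It then recalls the definitions of~\cite{Per26} and expresses them in terms of functions on $N_{\R}$.

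\subsection{The projective case}\label{projective}
Let $\Trop \colon U^{\an} \to N_{\R}$ be the surjection with coordinates $-\log|z_i|$. A \textit{toric model arithmetic divisor}, or \textit{model divisor} for short, is a pair $\oD = (D,g_D)$ of the following kind. The divisor $D$ is a toric $\Q$-divisor on a smooth projective toric variety $X_{\Sigma} \supset U$, and $g_D$ is a Green's function for $D$ of continuous type with
\begin{displaymath}
g_D|_{U^{\an}} = -\gamma_{\oD} \circ \Trop
\end{displaymath}
for some function $\gamma_{\oD}$ on $N_{\R}$. Pairs are identified with their pullbacks under refinements of $\Sigma$. The \textit{support function} $\Psi_D$ is linear on the cones of $\Sigma$, and the coefficients of $D$ are the values of $-\Psi_D$ at the primitive generators of the rays. The choice $\gamma_{\oD} = \Psi_D$ defines the \textit{canonical} pair $\oD_{\can} = (D,g_{D,\can})$.

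We call $\oD$ \textit{nef} if $D$ is nef and $g_D$ defines a semipositive metric. In this case, $\mu_{\oD}$ denotes its Monge-Amp\`ere or Chambert-Loir measure $c_1(\oD)^{\wedge d}$ on $X_{\Sigma}^{\an}$. The next statement collects Proposition~4.3.10 and Theorems~4.8.1~and~4.8.11~of~\cite{BPS}, extended to $\Q$-divisors by homogeneity.

\begin{thm}\label{dictionary}
Let $D$ be a toric $\Q$-divisor on $X_{\Sigma}$.
\begin{enumerate}
\item For each model divisor $\oD = (D,g_D)$, the function $\gamma_{\oD} - \Psi_D$ is continuous and bounded.
\item If $D$ is nef, then $\oD \mapsto \gamma_{\oD}$ is a bijection from the nef model divisors with divisorial part $D$ onto the concave functions $\gamma$ with $\gamma - \Psi_D$ bounded.
\item If $\oD$ is nef, then $\mu_{\oD}$ is concentrated on $U^{\an}$ and $\Trop_{*} \mu_{\oD} = d! \, \mathcal{M}(\gamma_{\oD})$.
\end{enumerate}
\end{thm}

Here $\mathcal{M}(\gamma)(A) \coloneqq \Vol(\partial \gamma(A))$ is the real Monge-Amp\`ere measure, and $\partial\gamma$ is the sup-differential. For archimedean $K$, an invariant plurisubharmonic function on $U^{\an}$ is a convex function of $\Trop$. So, by (ii), it does not matter whether semipositive means plurisubharmonic or a uniform limit of smooth semipositive metrics.

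The divisor $D$ is nef exactly when $\Psi_D = \Psi_P$ for a rational polytope $P$, and every rational polytope arises in this way for some smooth projective $\Sigma$ (see Chapter~6 and Theorem~11.1.9~of~\cite{CLS}). Hence:
\begin{equation}\label{nefmodel}
\parbox{0.8\textwidth}{\textit{Nef model divisors correspond to the concave functions $\gamma$ such that $\gamma - \Psi_P$ is bounded for some rational polytope $P$.}}
\end{equation}

The \textit{local toric height} $\htor(\oD_0,\ldots,\oD_d)$ of nef model divisors is the local height of $X_{\Sigma}$ with respect to the $\oD_i$ minus the one with respect to the $\oD_{i,\can}$. Both are computed with the same rational sections, chosen to meet properly. We write $\htor(U;\oD) \coloneqq \htor(\oD,\ldots,\oD)$, so that $\htor(U;\oD_{\can}) = 0$. The general properties of local heights give the following; see Theorem~1.4.17 and the beginning of Section~5.1~of~\cite{BPS}.

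\begin{thm}\label{formal}
The local toric height is independent of the sections and of $\Sigma$. It is symmetric and multilinear. If $\oD$, $\oD'$, $\oE$ are nef model divisors and $D = D'$, then
\begin{displaymath}
\htor(\oD,\oE,\ldots,\oE) - \htor(\oD',\oE,\ldots,\oE) = \int (g_D - g_{D'}) \dd \mu_{\oE}.
\end{displaymath}
\end{thm}

\subsection{The compactified case}\label{compactified}
A model divisor is \textit{effective} if $D \geq 0$ and $g_D \geq 0$. This is equivalent to $\gamma_{\oD} \leq 0$, because $U^{\an}$ is dense and $\Psi_D(x) = \lim_{t \to \infty} \gamma_{\oD}(tx)/t$. The \textit{boundary topology} is defined by the norm
\begin{displaymath}
\|\oD\|_{\overline{B}} \coloneqq \inf \{ \varepsilon \in \Q_{>0} \mid -\varepsilon \overline{B} \leq \oD \leq \varepsilon \overline{B} \},
\end{displaymath}
where $B$ is effective with support $X_{\Sigma} \setminus U$ and $g_B > 0$. Any two such pairs $\overline{B}$ are bounded by multiples of each other, so the choice does not matter. We take the reduced boundary of $(\mathbb{P}^1)^d$ with $g_B = 1 + \sum_i \big|\log|z_i|\big|$. Then $\gamma_{\overline{B}}(x) = -1-|x|$, and therefore
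\begin{displaymath}
\|\oD\|_{\overline{B}} = \|\gamma_{\oD}\| .
\end{displaymath}

The \textit{toric compactified arithmetic divisors} of $U/K$ are the elements of the completion of the group of model divisors. The \textit{nef} ones are the limits of nef model divisors. An isometry extends to the completion, so $\oD \mapsto \gamma_{\oD}$ embeds the completion isometrically into $\mathcal{B}$. The nef cone becomes the closure of the set of functions in~\eqref{nefmodel}.

Let $\oD = \lim_n \oD_n$, with $\oD_n$ model divisors. Its Green's function is $g_D \coloneqq -\gamma_{\oD} \circ \Trop$. Its \textit{divisorial part} is $D \coloneqq \lim_n D_n$, taken in the completion defined in the same way without Green's functions. The norm there is $\sup_{x \neq 0} |\Psi_D(x)|/|x| = \|\Psi_D\|$, so $D$ is determined by $\Psi_D \coloneqq \lim_n \Psi_{D_n}$. We put $g_{D,\can} \coloneqq -\Psi_D \circ \Trop$. If $\oD$ is nef, then $\Delta_D$ is the compact convex set with support function $\Psi_D$, and the \textit{roof function} is $\vartheta_{\oD} \coloneqq \vartheta_{\gamma_{\oD}}$. The following is Definition~4.3.7~of~\cite{Per26}, for a single divisor.

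\begin{dfn}\label{height}
Let $\oD$ be a nef toric compactified arithmetic divisor.
\begin{enumerate}
\item If $g_D - g_{D,\can}$ is bounded, put $\htor(U;\oD) \coloneqq \lim_n \htor(U;\oD_n)$. Here $\{\oD_n\}$ is a decreasing sequence of nef model divisors converging to $\oD$, with $g_{D_n} - g_{D_n,\can}$ bounded uniformly in $n$.
\item In general, put $\htor(U;\oD) \coloneqq \inf_{\oE} \htor(U;\oE)$. Here $\oE$ ranges over the nef toric compactified arithmetic divisors such that $E = D$, $g_E \geq g_D$, and $g_E - g_{D,\can}$ is bounded.
\end{enumerate}
\end{dfn}

It is part of Theorem~\ref{T2} that sequences as in (i) exist, that they all give the same limit, and that (ii) extends (i).

\section{The nef cone and the integral formula}
In this section, we prove Theorems~\ref{T1}~and~\ref{T2}. We use three lemmas on concave functions, which are proven in Appendix~\ref{appendix}.

\subsection{The nef cone}
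The cut-off of Lemma~\ref{cutoff} produces nef model divisors directly.

\begin{prop}\label{cone}
The assignment $\oD \mapsto \gamma = \gamma_{\oD}$ identifies the nef cone with $\Gp$. Moreover, $\Psi_D = \Psi_{\gamma}$ and $\Delta_D = \Delta_{\gamma}$.
\end{prop}
\begin{proof}
The functions in~\eqref{nefmodel} lie in the closed cone $\Gp$. They are dense in it by Lemma~\ref{cutoff}, applied with rational polytopes $P_n$. The equality $\Psi_D = \Psi_{\gamma}$ holds for nef model divisors by Lemma~\ref{basic}(ii), and it passes to limits by Lemma~\ref{basic}(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Combine Proposition~\ref{cone} with Lemma~\ref{basic}(i). The last assertion holds because the Legendre-Fenchel transform and its inverse reverse inequalities, and $\vartheta_{\gamma - c} = \vartheta_{\gamma} + c$.
\end{proof}

\subsection{The local toric height}
We first treat model divisors. This case is Theorem~5.1.6~of~\cite{BPS}, so a reader who grants that theorem may skip the proof.

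\begin{prop}\label{model}
Every nef model divisor $\oD$ satisfies $\htor(U;\oD) = (d+1)! \, I(\gamma_{\oD})$.
\end{prop}
\begin{proof}
Put $u \coloneqq \Psi_D - \gamma_{\oD}$, a bounded continuous function with $g_D - g_{D,\can} = u \circ \Trop$. For $t \in [0,1] \cap \Q$, the nef model divisor $\oD_t \coloneqq (1-t)\oD_{\can} + t\oD$ corresponds to $\gamma_t \coloneqq \Psi_D - tu$. Its roof function $\vartheta_t$ is bounded on $\Delta_{\gamma_t} = \Delta_D$ by Lemma~\ref{basic}(ii). By multilinearity, there is a polynomial $H$ with $H(t) = \htor(U;\oD_t)/(d+1)!$ for all such $t$. Theorem~\ref{formal}, Theorem~\ref{dictionary}(iii), and identity~\eqref{push} give
\begin{displaymath}
H'(t) = \frac{\htor(\oD,\oD_t,\ldots,\oD_t) - \htor(\oD_{\can},\oD_t,\ldots,\oD_t)}{d!}
= \int_{N_{\R}} u \dd \mathcal{M}(\gamma_t)
= \int_{\Delta_D} u(\nabla \vartheta_t(y)) \dd y .
\end{displaymath}
For almost every $y \in \Delta_D$, the infimum defining $\vartheta_t(y)$ is attained at $x = \nabla\vartheta_t(y)$. Using the same $x$ in the infimum defining $\vartheta_s(y)$, we get
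\begin{displaymath}
\vartheta_s(y) \leq \langle y,x \rangle - \gamma_s(x) = \vartheta_t(y) + (s-t) \, u(\nabla\vartheta_t(y)).
\end{displaymath}
Integration yields $I(\gamma_s) - I(\gamma_t) \leq (s-t)H'(t)$ for all $s,t \in [0,1] \cap \Q$. Apply this to consecutive multiples of $1/n$, in both orders, and sum:
\begin{displaymath}
\frac{1}{n} \sum_{k=1}^{n} H'(k/n) \leq I(\gamma_1) - I(\gamma_0) \leq \frac{1}{n} \sum_{k=0}^{n-1} H'(k/n).
\end{displaymath}
Both Riemann sums tend to $H(1) - H(0)$. Since $H(0) = 0 = I(\gamma_0)$, we obtain $H(1) = I(\gamma_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We identify nef divisors with elements of $\Gp$ by Proposition~\ref{cone}, and we put $\gamma \coloneqq \gamma_{\oD}$. Then~\eqref{main} reads $\htor(U;\oD) = (d+1)! \, I(\gamma)$.

Suppose first that $\gamma - \Psi_{\gamma}$ is bounded. Lemma~\ref{cutoff}, applied with rational polytopes $P_n$, gives a sequence as in Definition~\ref{height}(i). For any sequence as in that definition, Proposition~\ref{model} and Lemma~\ref{fatou} show that
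\begin{displaymath}
\htor(U;\oD_n) = (d+1)! \, I(\gamma_{\oD_n}) \longrightarrow (d+1)! \, I(\gamma).
\end{displaymath}

Now let $\gamma$ be arbitrary. Each $\oE$ in Definition~\ref{height}(ii) has $\Delta_E = \Delta_D$ and $\vartheta_{\oE} \geq \vartheta_{\oD}$. By the first case, $\htor(U;\oE) \geq (d+1)! \, I(\gamma)$. Lemma~\ref{cutoff}, applied with $P_n = \Delta_D$, gives such divisors $\oE$ whose heights tend to $(d+1)! \, I(\gamma)$. So both parts of Definition~\ref{height} make sense and give~\eqref{main}. The finiteness criterion follows because $\vartheta_{\oD}$ is bounded above and $\Delta_D$ is compact.

By~\eqref{main}, the bound on the limit superior and case (a) restate Lemma~\ref{fatou}. In case (b), we also have $I(\gamma_{\oD_n}) \geq I(\gamma)$, so the integrals converge. Case (c) is Lemma~\ref{cutoff} with rational polytopes.
\end{proof}

\begin{rem}
Nothing changes if model divisors are required to have smooth or algebraic Green's functions, according to $K$. Each nef toric Green's function of continuous type is a uniform limit of nef toric ones of that kind (see Proposition~4.3.4 and the proof of Theorem~4.8.1~of~\cite{BPS}). So in our sequences of model divisors, we may replace $g_{D_n}$ by a smooth or algebraic $g'_n$ with $2^{-n} \leq g'_n - g_{D_n} \leq 2^{1-n}$. The new sequence is still decreasing and has the same limit, and the roof functions change by at most $2^{1-n}$.
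\end{rem}

\begin{ex}\label{counter}
This variant of Example~4.3.5~of~\cite{Per26} shows that~\eqref{limit} can fail for a decreasing sequence of nef model divisors. Let $d=1$ and $\gamma_n(x) = \min\{0, x/n + n^2\}$ for $n \geq 1$. Then $\|\gamma_n\| \leq 1/n$, so the divisors converge to $0$. The roof functions are $-n^3 y$ on $[0,1/n]$, so the heights equal $-n$.
\end{ex}

\appendix
\section{Three lemmas on concave functions}\label{appendix}
The first subsection records basic properties of the Legendre-Fenchel transform. The second one contains the limit argument and the cut-off.

\subsection{Legendre-Fenchel duality}
We use the following facts from~\cite{Roc}. The transform is an involution on closed concave functions (Theorem~12.2). A concave function is continuous and almost everywhere differentiable on the interior of its effective domain (Theorems~10.1~and~25.5). If $\vartheta_{\gamma}$ is differentiable at $y$, then the conditions
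\begin{displaymath}
y \in \partial\gamma(x), \qquad \vartheta_{\gamma}(y) = \langle y,x \rangle - \gamma(x), \qquad x = \nabla\vartheta_{\gamma}(y)
\end{displaymath}
are equivalent (Theorems~23.5~and~25.1). A convex set has the same interior as its closure, and its boundary has measure zero. Since $\partial\gamma$ takes its values in $\Delta_{\gamma}$, it follows that $\mathcal{M}(\gamma)$ is the image under $\nabla\vartheta_{\gamma}$ of the Lebesgue measure on $\Delta_{\gamma}$. That is, for $u$ bounded and continuous,
\begin{equation}\label{push}
\int_{N_{\R}} u \dd \mathcal{M}(\gamma) = \int_{\Delta_{\gamma}} u(\nabla\vartheta_{\gamma}(y)) \dd y .
\end{equation}
Both sides vanish when $\Delta_{\gamma}$ has empty interior.

\begin{lem}\label{basic}
Let $\gamma, \gamma' \in \Gp$.
\begin{enumerate}
\item We have $\vartheta_{\gamma} \leq -\gamma(0) \leq \|\gamma\|$ and $\Delta_{\gamma} \subset \|\gamma\| \, Q$. The map $\gamma \mapsto \vartheta_{\gamma}$ is a bijection from $\Gp$ onto the closed concave functions with bounded effective domain.
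\item If $P$ is compact convex and $a \leq \gamma - \Psi_P \leq b$ with $a,b \in \R$, then $\Delta_{\gamma} = P$ and $-b \leq \vartheta_{\gamma} \leq -a$ on $P$.
\item For each $\varepsilon > 0$, there is $c \in \R$ such that, for all $x \in N_{\R}$,
\begin{displaymath}
\Psi_{\gamma}(x) + \gamma(0) \leq \gamma(x) \leq \Psi_{\gamma}(x) + \varepsilon|x| + c .
\end{displaymath}
\item For all $x \in N_{\R}$, we have $|\Psi_{\gamma}(x) - \Psi_{\gamma'}(x)| \leq \|\gamma - \gamma'\| \, |x|$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Taking $x=0$ in the infimum gives the first bound. If $\vartheta_{\gamma}(y)$ is finite, then $\langle y,x \rangle + \|\gamma\| \, |x|$ is bounded below in $x$, which forces $y \in \|\gamma\| \, Q$. Conversely, a closed concave $\vartheta$ with bounded effective domain is bounded above, by semicontinuity and compactness. Hence its transform
\begin{equation}\label{inverse}
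\gamma(x) = \inf_{y \in \dom(\vartheta)} \big( \langle y,x \rangle - \vartheta(y) \big)
\end{equation}
lies in $\Gp$. The two maps are inverse to each other by duality.

(ii) The transform reverses inequalities, and that of $\Psi_P$ is $0$ on $P$ and $-\infty$ elsewhere.

(iii) Apply~\eqref{inverse} to $\vartheta = \vartheta_{\gamma}$. The lower bound follows from $-\vartheta \geq \gamma(0)$. For the upper bound, choose a finite set $S \subset \dom(\vartheta)$ with $\Delta_{\gamma} \subset S + \varepsilon Q$, restrict the infimum to $S$, and take $c = -\min_S \vartheta$.

(iv) By (iii), we have $\Psi_{\gamma}(x) = \lim_{t \to \infty} \gamma(tx)/t$, and likewise for $\gamma'$. Now use the estimate $|\gamma(tx) - \gamma'(tx)| \leq \|\gamma - \gamma'\| (1 + t|x|)$.
\end{proof}

\subsection{Semicontinuity and cut-offs}
In the next lemma, the sets $\Delta_{\gamma_n}$ may vary and the sequence need not be monotone.

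\begin{lem}\label{fatou}
If $\gamma_n \to \gamma$ in $\Gp$, then $\limsup_n I(\gamma_n) \leq I(\gamma)$. If moreover $|\gamma_n - \Psi_{\gamma_n}| \leq C$ for a constant $C$ and all $n$, then $I(\gamma_n) \to I(\gamma)$.
\end{lem}
\begin{proof}
Let $F$ be equal to $\vartheta_{\gamma}$ on $\Delta_{\gamma}$ and to $0$ elsewhere, and define $F_n$ in the same way from $\gamma_n$. We claim that $F_n(y) \to F(y)$ for every $y$ outside the boundary of $\Delta_{\gamma}$, hence almost everywhere.

If $y \notin \Delta_{\gamma}$, there is an $x$ with $\langle y,x \rangle < \Psi_{\gamma}(x)$. By Lemma~\ref{basic}(iv), we have $\langle y,x \rangle < \Psi_{\gamma_n}(x)$ for large $n$. Then $y \notin \Delta_{\gamma_n}$ and $F_n(y) = 0$.

Let $y$ be interior to $\Delta_{\gamma}$, and put $\varepsilon_n \coloneqq \|\gamma_n - \gamma\|$. We have $\gamma_n(x) \leq \gamma(x) + \varepsilon_n|x| + \varepsilon_n$ and $\langle y,x \rangle - \varepsilon_n|x| = \min_{z \in y + \varepsilon_n Q} \langle z,x \rangle$. Therefore
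\begin{displaymath}
\inf_{z \in y + \varepsilon_n Q} \vartheta_{\gamma}(z) - \varepsilon_n \leq \vartheta_{\gamma_n}(y) \leq \langle y,x \rangle - \gamma_n(x) \qquad \text{for all } x \in N_{\R}.
\end{displaymath}
The left side tends to $\vartheta_{\gamma}(y)$, because $\vartheta_{\gamma}$ is finite and continuous at $y$. The right side tends to $\langle y,x \rangle - \gamma(x)$, whose infimum over $x$ is $\vartheta_{\gamma}(y)$. Thus $\vartheta_{\gamma_n}(y) \to \vartheta_{\gamma}(y)$. In particular, $y \in \Delta_{\gamma_n}$ for large $n$, and the claim follows.

Put $R \coloneqq \sup_n \|\gamma_n\|$. By Lemma~\ref{basic}(i), we have $F_n \leq R \, \mathbf{1}_{RQ}$, so Fatou's lemma gives the first assertion. Under the additional hypothesis, $|F_n| \leq C \, \mathbf{1}_{RQ}$ by Lemma~\ref{basic}(ii), and dominated convergence gives the second.
\end{proof}

Given $\gamma \in \Gp$, we consider decreasing sequences $\{P_n\}$ of compact convex sets with
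\begin{equation}\label{Pn}
\Delta_{\gamma} \subset P_n \subset \Delta_{\gamma} + 2^{-n} Q \qquad \text{and} \qquad \Vol(P_n \setminus \Delta_{\gamma}) \leq 2^{-n}.
\end{equation}
One choice is $P_n = \Delta_{\gamma}$. The $P_n$ can also be chosen to be rational polytopes. Indeed, take the convex hull of the closed dyadic cubes of side $2^{-n}$ that meet $\Delta_{\gamma}$. These polytopes decrease and satisfy the two inclusions. Their intersection is therefore $\Delta_{\gamma}$, so a subsequence satisfies the volume bound as well.

\begin{lem}\label{cutoff}
Let $\gamma \in \Gp$ and let $\{P_n\}$ be as above. Put
\begin{displaymath}
c_n \coloneqq \min\{ \gamma(0) + n, \, \sup(\gamma - \Psi_{\gamma}) \}, \qquad \gamma_n \coloneqq \min\{ \gamma, \, \Psi_{P_n} + c_n \}.
\end{displaymath}
Then $\{\gamma_n\}$ is an increasing sequence in $\Gp$ with the following properties:
\begin{enumerate}
\item We have $\gamma(0) \leq \gamma_n - \Psi_{P_n} \leq c_n$ and $\Delta_{\gamma_n} = P_n$. If $\gamma - \Psi_{\gamma}$ is bounded, so is $\{c_n\}$.
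\item We have $\|\gamma - \gamma_n\| \to 0$ and $I(\gamma_n) \to I(\gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
The cone $\Gp$ is stable under minima, and both $\Psi_{P_n}$ and $c_n$ increase with $n$. We have $c_n \geq \gamma(0)$, and Lemma~\ref{basic}(iii) gives $\gamma \geq \Psi_{\gamma} + \gamma(0) \geq \Psi_{P_n} + \gamma(0)$. Together with Lemma~\ref{basic}(ii), this proves (i).

Let $\varepsilon > 0$. By Lemma~\ref{basic}(iii), the choice of $c_n$, and~\eqref{Pn}, for all large $n$ and all $x$ we have
\begin{displaymath}
\gamma(x) \leq \Psi_{\gamma}(x) + \varepsilon|x| + c_n \leq \Psi_{P_n}(x) + c_n + (\varepsilon + 2^{-n})|x| .
\end{displaymath}
Hence $0 \leq \gamma(x) - \gamma_n(x) \leq (\varepsilon + 2^{-n})|x|$, which shows that $\|\gamma - \gamma_n\| \to 0$. Finally, $\vartheta_{\gamma_n} \geq \vartheta_{\gamma}$ on $\Delta_{\gamma}$ and $\vartheta_{\gamma_n} \geq -c_n$ on $P_n$. Thus $I(\gamma_n) \geq I(\gamma) - 2^{-n}(|\gamma(0)| + n)$, and Lemma~\ref{fatou} gives $I(\gamma_n) \to I(\gamma)$.
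\end{proof}

\end{document}
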